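# Classification of the stable intrinsic localized modes of coupled DNLS equations near the anti-continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which multi-site modes of coupled discrete nonlinear Schrödinger equations are spectrally stable at weak lattice coupling. From two- and three-site examples, Li, Kevrekidis, Susanto and Rothos inferred that stability requires each component to alternate in sign. We prove this rule, with an exact eigenvalue count for any number of components, when the matrix of nonlinear coefficients is positive definite. Our main result is the rule that replaces it for two components when cross-phase modulation dominates. For non-negative coefficients and any $N\ge2$, at most one of the $4^{N-1}$ sign patterns on $N$ consecutive sites is then stable. In this pattern one component alternates and the other is entirely in phase. It is stable if and only if $g_{11}\rho_1+g_{22}\rho_2>2g_{12}\sqrt{\rho_1\rho_2}$, where $\rho_{1,2}$ are the limiting intensities. Except in the case of equality, the instability statements hold on a range of couplings that is independent of $N$ and of the pattern.

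## 1. Introduction

Discrete nonlinear Schrödinger (DNLS) lattices [1] describe light in waveguide arrays [2] and Bose–Einstein condensates in deep optical lattices [3]. Their localized modes can be constructed by continuation from the anti-continuum limit of uncoupled sites [4], where each mode is labeled by a string of signs. For one focusing component, Pelinovsky, Kevrekidis and Frantzeskakis [5] showed that the modes which are stable near this limit are those with alternating signs.

Two polarizations, frequencies or atomic species lead to coupled DNLS equations, whose vector solitons have been observed in waveguide arrays [6]. Strongly localized vector modes and their stability were examined in [7]. Cuevas et al. [8] studied interlaced modes, whose components occupy disjoint sites. They asked for a systematic classification in the multi-component lattice, and whether the interaction can stabilize structures that are unstable on their own. The closest work to ours is that of Li, Kevrekidis, Susanto and Rothos [9], who derived the leading-order problem for the small eigenvalues of two-component modes and solved it for two and three sites. They inferred that an in-phase pair of neighbors in either component always causes instability.

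Other results suggest that this rule has limits. Strong cross-phase modulation destabilizes vector vortices [10]. In continuous periodic media, computations show that one component can stabilize an otherwise unstable partner [11, 12], and a similar effect is known for extended waves in two-component lattices [13]. Cross-stabilization as a phenomenon is therefore not new. We are not aware, however, of any result that identifies the stable patterns for an arbitrary number of sites.

We give such a classification here. Suppose that $g_{11},g_{12},g_{22}\ge0$ and $g_{12}^2\ne g_{11}g_{22}$, and that both components are excited on $N\ge2$ consecutive sites with limiting intensities $\rho_1,\rho_2$. Set

$$a=g_{11}\rho_1,\qquad b=g_{22}\rho_2,\qquad c=g_{12}\sqrt{\rho_1\rho_2},\tag{1}$$

and label the components so that $a\le b$. Up to the overall sign of each component there are $4^{N-1}$ modes. For all sufficiently small couplings, the stable ones are exactly the following.

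| Parameters | Stable modes |
|---|---|
| $c<\sqrt{ab}$ | only $+-+-\cdots,\ +-+-\cdots$ |
| $\sqrt{ab}<c<(a+b)/2$ | only $++++\cdots,\ +-+-\cdots$ |
| $c\ge(a+b)/2$ | none |

The last two rows are the difficult ones. There, an index count in the manner of Grillakis and Jones [14, 15] shows only that a stable mode has $N-1$ in-phase pairs, which leaves $\binom{2N-2}{N-1}$ candidates. We exclude all but one by combining inertia estimates with trace inequalities. The survivor has eigenvalues of both Krein signatures, and we show that they remain stable even when they coincide at leading order. We also treat coefficients of either sign and, for definite interactions, any number of components with arbitrary supports.

Section 2 contains the theory and the proofs, Section 3 applies them to particular configurations, and Section 4 lists what remains open.

## 2. General theory

### 2.1. Existence and linearization

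Let $G=(g_{\alpha\beta})$ be a real symmetric $m\times m$ matrix, let $\epsilon>0$, and consider

$$i\dot U^\alpha_n+\sum_{\beta}g_{\alpha\beta}|U^\beta_n|^2\,U^\alpha_n+\epsilon\,(U^\alpha_{n+1}-2U^\alpha_n+U^\alpha_{n-1})=0,\qquad n\in\mathbb Z .$$

Standing waves $U^\alpha_n=\phi^\alpha_ne^{i(\mu_\alpha-2\epsilon)t}$ satisfy

$$\Big(\mu_\alpha-\sum_\beta g_{\alpha\beta}|\phi^\beta_n|^2\Big)\phi^\alpha_n=\epsilon\,(\phi^\alpha_{n+1}+\phi^\alpha_{n-1}).\tag{2}$$

The setting of [9] is $m=2$, $\mu_1=\mu_2=1$. The real and imaginary parts of a decaying $\phi^\alpha$ solve the same linear recurrence and have zero Wronskian. We may therefore take $\phi$ real.

A *code* is an array $\sigma^\alpha_n\in\{0,\pm1\}$ with finite, nonempty support $S\subset\{1,\dots,m\}\times\mathbb Z$. Let $G_n$ be the principal submatrix of $G$ for the components excited at site $n$. We call the code *admissible* if the following two conditions hold.

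- At each excited site, $G_n$ is invertible and the solution $\rho_n$ of $G_n\rho_n=(\mu_\alpha)_{(\alpha,n)\in S}$ has positive entries. We put $\rho^\alpha_n=0$ off $S$.
- The detunings $\omega^\alpha_n=\mu_\alpha-\sum_\beta g_{\alpha\beta}\rho^\beta_n$, for $(\alpha,n)\notin S$, are nonzero, and no two of them add up to zero.

All codes below are admissible. Write $\mathcal G=\bigoplus_nG_n$ on $l^2(S)$ and $\Omega=\operatorname{diag}(\omega^\alpha_n)$ on $l^2(S^c)$.

**Convention.** Until Section 2.6, "small $\epsilon$" and all constants, including those in $O(\cdot)$, depend only on $(G,\mu)$ and not on the code. Matrix errors are measured in operator norm.

At $\epsilon=0$, Eq. (2) has the solution $\sigma^\alpha_n\sqrt{\rho^\alpha_n}$. The Jacobian there is block diagonal over the sites, and its blocks come from a finite list of invertible matrices. As in [4], the implicit function theorem in $l^\infty$ gives, for small $\epsilon$, a unique nearby real solution

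$$\phi^\alpha_n=\sigma^\alpha_n\sqrt{\rho^\alpha_n}+O(\epsilon),$$

which we call the *mode* with this code. Off $S$, Eq. (2) gives $|\phi^\alpha_n|\le\frac14(|\phi^\alpha_{n+1}|+|\phi^\alpha_{n-1}|)$, so the mode decays exponentially.

Replacing $\phi$ by $\phi+u+iv$ and linearizing leads to the problem $\mathcal L_+u=-\lambda v$, $\mathcal L_-v=\lambda u$ in $l^2$, where

$$(\mathcal L_-v)^\alpha_n=\Big(\mu_\alpha-\sum_\beta g_{\alpha\beta}(\phi^\beta_n)^2\Big)v^\alpha_n-\epsilon(v^\alpha_{n+1}+v^\alpha_{n-1}),$$

$$(\mathcal L_+u)^\alpha_n=(\mathcal L_-u)^\alpha_n-2\sum_\beta g_{\alpha\beta}\phi^\alpha_n\phi^\beta_nu^\beta_n .$$

A number $\lambda\neq0$ belongs to the spectrum of this problem exactly when $z=-\lambda^2$ belongs to that of $\mathcal L_+\mathcal L_-$. We call the mode *stable* if $\operatorname{spec}(\mathcal L_+\mathcal L_-)\subset[0,\infty)$, and *unstable* otherwise.

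### 2.2. An exact reduction

A *bond* $e=(\alpha;n,n')$ is a pair $n<n'$ of successive excited sites of component $\alpha$. Its sign is

$$\tau_e=-\sigma^\alpha_n\sigma^\alpha_{n'}\prod_{n<k<n'}\operatorname{sgn}\omega^\alpha_k .\tag{3}$$

For neighboring sites, $\tau_e=-1$ means in phase and $\tau_e=+1$ means out of phase. Define $(Dx)_e=x^\alpha_{n'}-x^\alpha_n$ for $x\in l^2(S)$. The map $D$ is onto and $\|D\|\le2$.

Leading-order reductions to the excited sites, or to their phase differences, appear in [5, 9, 16]. We need a version that is exact and uniform in the code.

**Proposition 1.** *For small $\epsilon$, the spectrum of $\mathcal L_+\mathcal L_-$ consists of a compact subset of $(0,\infty)$ together with $|S|$ small eigenvalues, counted with multiplicity. These are one zero for each excited component and the numbers $2\epsilon\nu$, where $\nu$ runs over the eigenvalues of*

$$D(\mathcal G+R)D^T\,\mathcal W.\tag{4}$$

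*Here $\mathcal W$ is diagonal with $\operatorname{sgn}\mathcal W_e=\tau_e$, and $\mathcal W_e=-\phi^\alpha_n\phi^\alpha_{n+1}$ for neighboring sites. The matrix $R$ is real and symmetric. With $\Phi=\operatorname{diag}(\phi|_S)$, it satisfies*

$$R=\tfrac{\epsilon}{2}\,\Phi^{-2}D^T\mathcal WD\,\Phi^{-2}+O(\epsilon^2)=O(\epsilon).\tag{5}$$

*Proof.* Write $\mathcal L_-=(L_{ij})$ in blocks with respect to $l^2(S)\oplus l^2(S^c)$. Then $L_{22}=\Omega+O(\epsilon)$, and the other blocks are $O(\epsilon)$. Put

$$Q=\Phi\,(L_{11}-L_{12}L_{22}^{-1}L_{21})\,\Phi=O(\epsilon).$$

The only off-diagonal entries of $Q$ connect the two ends of a bond. If $e$ spans $h$ unexcited sites, its entry is $-\epsilon^{h+1}\phi^\alpha_n\phi^\alpha_{n'}/\det L_e$. Here $L_e$ is the tridiagonal block of $L_{22}$ on those sites, and $\det L_e=1$ if $h=0$. By diagonal dominance, $\det L_e$ has the sign of the product in (3). Since $\mathcal L_-\phi=0$, the rows of $Q$ sum to zero. Hence

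$$Q=-\epsilon D^T\mathcal WD,\qquad \mathcal W_e=-\epsilon^{h}\phi^\alpha_n\phi^\alpha_{n'}/\det L_e .$$

Next, let

$$V=\begin{pmatrix}\Phi&0\\-L_{22}^{-1}L_{21}\Phi&I\end{pmatrix},\qquad P=V^{-1}\mathcal L_+V^{-T}.$$

Then $V^T\mathcal L_-V=Q\oplus L_{22}$, and $P=(-2\mathcal G)\oplus\Omega+O(\epsilon)$ is symmetric and invertible. Its first block is

$$P_{11}=-2\mathcal G+\Phi^{-1}L_{11}\Phi^{-1}=-2\mathcal G+\Phi^{-2}Q\Phi^{-2}+O(\epsilon^2).\tag{6}$$

The operator $\mathcal L_+\mathcal L_-$ is similar to $B=P(Q\oplus L_{22})=0\oplus\Omega^2+O(\epsilon)$. Its spectrum lies in discs of radius $O(\epsilon)$ around $0$ and around the finitely many squared detunings $\omega^2$. The disc around $0$ contains exactly $|S|$ eigenvalues.

Let $z$ be a boundary point of the spectrum near $\omega^2$. There are unit vectors $v_j$ with $(B-z)v_j\to0$, and so

$$\langle v_j,(Q\oplus L_{22})v_j\rangle-z\langle v_j,P^{-1}v_j\rangle\to0 .$$

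Both inner products are real. For large $j$, the vector $v_j$ is within $O(\epsilon)$ of $\ker(\Omega^2-\omega^2)$, which equals $\ker(\Omega-\omega)$ by admissibility. The second inner product is therefore $1/\omega+O(\epsilon)$, and $z$ must be real. A compact set with real boundary is real, so this part of the spectrum lies in $(0,\infty)$.

For the small eigenvalues, consider the equation

$$F=(P_{22}L_{22})^{-1}\big[FQ(P_{11}+P_{12}L_{22}F)-P_{21}\big]$$

for a real operator $F:l^2(S)\to l^2(S^c)$. The right side is a contraction of the unit ball, and its fixed point is $O(\epsilon)$. With $\iota x=(x,FQx)$ we obtain

$$B\iota=\iota B_1,\qquad B_1=(P_{11}+P_{12}L_{22}F)Q=O(\epsilon).$$

Thus $B_1$ carries all $|S|$ small eigenvalues. Multiplying $B\iota=\iota B_1$ by $\iota^TP^{-1}$ gives

$$B_1=P_*(Q+QF^TL_{22}FQ),\qquad P_*=(\iota^TP^{-1}\iota)^{-1}=P_{11}+O(\epsilon^2).$$

Define $\Gamma=(I+F^TL_{22}FQ)^{1/2}=I+O(\epsilon^3)$ by its power series. Then $\Gamma^TQ=Q\Gamma$, so $B_1=P_*\Gamma^TQ\Gamma$, which is similar to $\Gamma P_*\Gamma^TQ$.

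Define the symmetric matrix $R$ by $\Gamma P_*\Gamma^T=-2(\mathcal G+R)$. Then (6) gives (5), and $B_1$ is similar to $2\epsilon(\mathcal G+R)D^T\mathcal WD$. Moving the last factor $D$ to the front removes one zero eigenvalue per excited component and preserves the others. ∎

### 2.3. Definite interactions

**Theorem 2.** *Let $\epsilon$ be small, and let $G_n$ be positive definite at every excited site. Then the mode has exactly $\#\{e:\tau_e=-1\}$ pairs of nonzero real eigenvalues $\pm\lambda$, and the rest of its spectrum is imaginary. In particular, it is stable if and only if every $\tau_e=+1$. If every $G_n$ is negative definite, the same holds with $-\tau_e$ in place of $\tau_e$.*

*Proof.* In the first case $\mathcal A=D(\mathcal G+R)D^T$ is positive definite, so (4) is similar to the symmetric matrix $\mathcal A^{1/2}\mathcal W\mathcal A^{1/2}$. By Sylvester's law, this matrix has the inertia of $\mathcal W$. Now use $\lambda^2=-2\epsilon\nu$. In the second case, apply the argument to $-\mathcal A$ and $-\mathcal W$. ∎

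For $m=1$ this is the count of [5]. For positive definite $G$ it proves the rule of [9], for all numbers of sites and components.

### 2.4. Indefinite interactions

We now consider *full* modes, in which all components are excited exactly on the sites $1,\dots,N$, with $N\ge2$. Admissibility means that $G$ is invertible, that $\rho=G^{-1}\mu$ has positive entries, and that $\mu_\alpha+\mu_\beta\neq0$ for all $\alpha,\beta$.

Put $\ell=N-1$ and $K=(g_{\alpha\beta}\sqrt{\rho_\alpha\rho_\beta})$. Then $DD^T=\mathcal T:=I\otimes T$, where $T$ is the $\ell\times\ell$ tridiagonal matrix with $2$ on the diagonal and $-1$ beside it. We have $\det T=N$. The eigenvalues and orthonormal eigenvectors of $T$ are

$$t_k=4\sin^2\frac{k\pi}{2N},\qquad \chi_k(j)=\sqrt{\frac2N}\,\sin\frac{jk\pi}{N},\qquad 1\le j,k\le\ell .$$

Conjugation by $\operatorname{diag}(\sqrt{\rho_\alpha})$ turns (4) into

$$M=AW,\qquad A=D(K\otimes I+R')D^T,\qquad W=\operatorname{diag}(-\phi^\alpha_j\phi^\alpha_{j+1}/\rho_\alpha)=\tau+O(\epsilon),\tag{7}$$

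where $\tau=\operatorname{diag}(\tau_e)$ and $R'=\frac\epsilon2D^T\tau D+O(\epsilon^2)$ is symmetric. The map $D^T\mathcal T^{-1/2}$ is an isometry that acts only on the lattice index. Therefore

$$A=\mathcal T^{1/2}\hat K\,\mathcal T^{1/2},\qquad \hat K=K\otimes I+O(\epsilon).\tag{8}$$

In particular $A$ is invertible and $n_-(A)=\ell\,n_-(G)$, where $n_-$ counts negative eigenvalues. A full mode is stable exactly when all eigenvalues of $M$ are real and positive.

The next lemma is a finite-dimensional form of the index bound in [14, 15].

**Lemma 3.** *Let $A$ and $W$ be real, symmetric and invertible. Then $AW$ has at least $|n_-(A)-n_-(W)|$ negative eigenvalues. If it has none, then $A+tW^{-1}$ and $W+tA^{-1}$ have the inertia of $A$ for every $t\ge0$.*

*Proof.* The two matrices equal $(AW+t)W^{-1}$ and $A^{-1}(AW+t)$. Their negative indices can change only where $-t$ is an eigenvalue of $AW$, and then by at most its multiplicity. As $t$ runs from $0$ to $\infty$, the first passes from the inertia of $A$ to that of $W$, and the second does the reverse. ∎

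Thus a full mode has at least $|n_-(\tau)-\ell\,n_-(G)|$ pairs of real eigenvalues. Together with Theorem 2, this shows that *the full mode in which all components alternate is stable for small $\epsilon$ if and only if $G$ is positive definite.*

For the rest of Section 2, let $m=2$ and $\det G<0$. In the notation (1),

$$K=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad \gamma:=c^2-ab>0 .$$

The staggering map $\phi_n\mapsto(-1)^n\phi_n$, $(G,\mu)\mapsto(-G,-\mu)$ preserves (2) and the spectrum of $\mathcal L_+\mathcal L_-$, and it reverses $\tau$. Using this map and relabeling the components if necessary, we may assume that

$$b\ge|a|.\tag{9}$$

Put $Z=\operatorname{diag}(-1,1)$ and

$$p=\frac{a+b}2\ge0,\qquad q=\frac{b-a}2\ge0,\qquad r=\sqrt{q^2+c^2},\qquad s=\sqrt{p^2-c^2}.$$

The eigenvalues of $K$ are $p\pm r$, and those of $KZ$ are $\kappa_\pm=q\pm s$. Moreover $\gamma=r^2-p^2=\kappa_+\kappa_-$.

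The two bonds between sites $j$ and $j+1$ form a *link*, described by a diagonal matrix $\tau_j\in\{I,-I,Z,-Z\}$. The *mixed mode* is the one with $\tau_j=Z$ for all $j$. Its first component is in phase and its second alternates.

**Theorem 4.** *Consider admissible full modes with $m=2$, $\det G<0$ and the normalization (9). There exist $\epsilon_0(G,\mu)>0$ and $\epsilon_1(G,\mu,N)>0$ with the following properties.*

*(i) Let $a+b\neq2|c|$ and $0<\epsilon<\epsilon_0$. For every $N\ge2$, all modes other than the mixed mode are unstable. If $a+b<2|c|$, the mixed mode is unstable too.*

*(ii) Let $a+b>2|c|$ and $0<\epsilon<\epsilon_1$. If $\mu_1+\mu_2>0$, the mixed mode is stable. If $\mu_1+\mu_2<0$, it is stable provided that $\kappa_+t_k\ne\kappa_-t_{k'}$ for all $k,k'$.*

*(iii) Let $a+b=2|c|$ and $0<\epsilon<\epsilon_1$. All modes other than the mixed mode are unstable. The mixed mode is stable if and only if $\mu_1+\mu_2<0$.*

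If all $g_{\alpha\beta}\ge0$, then (9) needs only a relabeling, and $\mu_1+\mu_2>0$ holds automatically. Theorems 2 and 4 then give the table in Section 1, with no exceptional parameter values.

### 2.5. Proof of Theorem 4(i)

Suppose that a full mode is stable and $\epsilon$ is small. Then the $2\ell$ eigenvalues of $M$ are positive. Let $M_0=(K\otimes T)\tau$. Since $M=M_0+O(\epsilon)$, for each fixed $k$ we have

$$\operatorname{tr}M^k=\operatorname{tr}M_0^k+O(\epsilon\ell).\tag{10}$$

**Step 1. The links $I$ and $-I$ occur equally often.** The matrix $A$ has inertia $(\ell,\ell)$, so Lemma 3 gives $n_-(\tau)=\ell$. On the other hand, $n_-(\tau)=\ell+\#\{\tau_j=-I\}-\#\{\tau_j=I\}$.

**Step 2. If $a<0$, the mode is the mixed mode.** The symmetric part of $ZK$ is $\operatorname{diag}(-a,b)$, which is positive definite. By (8), the symmetric part of $(Z\otimes I)A$ is then positive definite as well. The diagonal matrix $X=W(Z\otimes I)$ satisfies $XM=W(Z\otimes I)AW$, so $XM+M^TX>0$. Since $e^{-tM}$ decays,

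$$X=\int_0^\infty e^{-tM^T}(XM+M^TX)\,e^{-tM}\,dt>0 .$$

Hence $\tau=Z\otimes I$.

**Step 3. If $a\ge0$ and $r<2p$, every link is $\pm Z$.** By Step 1 it suffices to exclude a link $\tau_{j_0}=-I$. Suppose that there is one. Let $f_\pm$ be orthonormal eigenvectors of $K$ for the eigenvalues $p\pm r$. Consider the vectors $x=(x_j)$, $x_j\in\mathbb R^2$, such that

$$\tau_jx_j=x_j\quad(j\ne j_0),\qquad x_{j_0}\in\mathbb Rf_+ .$$

They form a space of dimension $\ell+1$. Writing $x_j=\xi_jf_++\eta_jf_-$, we find on this space

$$x^T(K\otimes T+t\tau)x=\big[(p+r)\,\xi^TT\xi+t(|\xi|^2-2\xi_{j_0}^2)\big]+\big[t|\eta|^2-(r-p)\,\eta^TT\eta\big].\tag{11}$$

Because $r<2p$, we can fix $t$ with $4(r-p)<t<\frac43(p+r)$. As $T\le4$, the second bracket is at least $(t-4(r-p))|\eta|^2$.

For the first bracket, extend $\xi$ by zero to $\mathbb Z$. For $u>0$,

$$\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{u+2-2\cos\theta}=\frac1{\sqrt{u^2+4u}},$$

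so the Cauchy–Schwarz inequality in Fourier space gives

$$\xi^TT\xi+u|\xi|^2\ge\sqrt{u^2+4u}\;\xi_{j_0}^2 .$$

The number $u_0=t/(p+r)$ is less than $4/3$, which means that $\sqrt{u_0^2+4u_0}>2u_0$. Choose $u<u_0$ with $\sqrt{u^2+4u}\ge2u_0$. The first bracket is then at least $(p+r)(u_0-u)|\xi|^2$.

So (11) is bounded below by $|x|^2$ times a positive constant that depends only on $K$. The matrix $A+tW^{-1}=K\otimes T+t\tau+O(\epsilon)$ therefore has at least $\ell+1$ positive eigenvalues. This contradicts Lemma 3.

**Step 4. The case $a\ge0$, $r\ge2p$ cannot occur.** Here $q\le p\le r/2$ and $\gamma\ge\frac34r^2$. By (7) and (8), $|\det M|\ge\gamma^\ell(1-C\epsilon)^{2\ell}$. The arithmetic–geometric mean inequality, applied to the eigenvalues of $M$ and to their squares, gives

$$\operatorname{tr}M\ge(\sqrt3\,r-C\epsilon)\,\ell,\qquad \operatorname{tr}M^2\ge(\tfrac32r^2-C\epsilon)\,\ell .\tag{12}$$

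Let $\delta\ell$ be the number of links different from $Z$. The contributions of $I$ and $-I$ to the trace cancel by Step 1, so

$$\operatorname{tr}M_0=2\sum_j\operatorname{tr}(K\tau_j)\le4q(1-\delta)\ell\le2r(1-\delta)\ell .$$

With (10) and (12), this yields $\delta\le1-\sqrt3/2+C\epsilon\le1/7$.

Now consider

$$\operatorname{tr}M_0^2=\sum_{j,k}T_{jk}^2\operatorname{tr}(K\tau_jK\tau_k).$$

If $\tau_j=\tau_k=Z$, the inner trace is $4q^2-2\gamma\le-r^2/2$. The weights $T_{jk}^2$ of these terms add up to at least $4(1-\delta)\ell$. In every other term, the Cauchy–Schwarz inequality bounds the inner trace by $\operatorname{tr}K^2=2(p^2+r^2)\le\frac52r^2$. The weights of those terms add up to at most $8\delta\ell$. Hence

$$\operatorname{tr}M_0^2\le(22\delta-2)\,r^2\ell\le\tfrac87r^2\ell .$$

Since $8/7<3/2$, this contradicts (10) and (12).

**Step 5. Links of type $\pm Z$.** Steps 2–4 show that in every case $\tau=Z\otimes E$ for a diagonal sign matrix $E$. Thus $M_0=KZ\otimes TE$. The matrix $TE$ is similar to the symmetric matrix $H=T^{1/2}ET^{1/2}$, which satisfies $\|H\|\le4$ and $|\det H|=N$.

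Suppose first that $p<|c|$. Then $\kappa_\pm=\sqrt\gamma\,e^{\pm i\theta}$ with $0<\theta\le\pi/2$, and we can fix an even $k>0$ with $\cos k\theta<0$. The arithmetic–geometric mean inequality gives $\operatorname{tr}H^k\ge\ell$, so

$$\operatorname{tr}M_0^k\le2\gamma^{k/2}\cos(k\theta)\,\ell .$$

By (10), $\operatorname{tr}M^k<0$, which is impossible. No full mode is stable in this case.

Suppose next that $p>|c|$, so that $0<\kappa_-<\kappa_+$. Define $\theta$ by $\tanh2\theta=-c/p$, and put $\zeta_+=(\sinh\theta,\cosh\theta)^T$ and $\zeta_-=(\cosh\theta,\sinh\theta)^T$. Then

$$ZK\zeta_\pm=\kappa_\pm\zeta_\pm,\qquad\zeta_\pm^TZ\zeta_\pm=\pm1,\qquad\zeta_+^TZ\zeta_-=0 .\tag{13}$$

Assume that $E_{jj}=-1$ for some $j$, and let $x$ be the $j$th column of $T^{1/2}$. Then $|x|^2=2$ and $x^THx=\sum_kE_{kk}T_{kj}^2\le-2$. So the least eigenvalue $-h_*$ of $H$ satisfies $1\le h_*\le4$. For $t=qh_*$, Eq. (8) gives

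$$\mathcal T^{1/2}(W+tA^{-1})\mathcal T^{1/2}=Z\otimes H+tK^{-1}\otimes I+O(\epsilon).$$

Use the basis formed by the products of $Z\zeta_\pm$ with orthonormal eigenvectors of $H$. Its condition number depends only on $K$. By (13), the leading quadratic form is diagonal in this basis, with entries

$$h+t/\kappa_+\quad\text{and}\quad-(h+t/\kappa_-),\qquad h\in\operatorname{spec}H .$$

All $\ell$ entries of the second kind are at most $-h_*s/\kappa_-$. The entry of the first kind with $h=-h_*$ equals $-h_*s/\kappa_+$. So $\ell+1$ entries are at most $-s/\kappa_+$, and $n_-(W+tA^{-1})\ge\ell+1$ for small $\epsilon$. This contradicts Lemma 3. Hence $E=I$, and the mode is the mixed mode. ∎

### 2.6. Proof of Theorem 4(ii) and (iii)

From now on $N$ is fixed, and constants may depend on it. We first expand $M$ for the mixed mode to order $\epsilon$.

Let $d_n\in\{1,2\}$ be the number of excited neighbors of the excited site $n$. Dividing (2) by $\phi^\alpha_n$ gives

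$$\sum_\beta g_{\alpha\beta}(\phi^\beta_n)^2=\mu_\alpha+\epsilon\,d_nZ_{\alpha\alpha}+O(\epsilon^2).$$

Hence $(\phi^\alpha_n)^2=\rho_\alpha(1+2\epsilon d_ny_\alpha)+O(\epsilon^2)$, where

$$y_1=\frac{b+g_{12}\rho_2}{2\gamma},\qquad y_2=-\frac{a+g_{12}\rho_1}{2\gamma}.$$

With $\bar\mu=(\mu_1+\mu_2)/2$ and $w=g_{12}(\rho_2-\rho_1)/2$, this can be written as

$$Y:=\operatorname{diag}(y_1,y_2)=\frac{(q+w)I-\bar\mu Z}{2\gamma}.\tag{14}$$

Let $J=\operatorname{diag}(d_j+d_{j+1})_{j=1}^{\ell}$ and $\hat J_{kk'}=\chi_k^TJ\chi_{k'}$. By (7),

$$W=Z\otimes I+\epsilon\,YZ\otimes J+O(\epsilon^2),\qquad A=K\otimes T+\tfrac\epsilon2\,Z\otimes T^2+O(\epsilon^2),$$

and therefore

$$M^T=WA=ZK\otimes T+\epsilon\big[\tfrac12I\otimes T^2+YZK\otimes JT\big]+O(\epsilon^2).\tag{15}$$

We use the following standard fact [17, Ch. II]. Let $\Pi$ be the spectral projection of a matrix $X_0$ for an eigenvalue $\nu$. Then the eigenvalues of $X_0+\epsilon X_1+O(\epsilon^2)$ near $\nu$ are those of a matrix $\Pi(X_0+\epsilon X_1)\Pi+O(\epsilon^2)$ on the range of $\Pi$. For real matrices and real $\nu$, this group of eigenvalues is closed under complex conjugation.

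**Part (ii).** Here $p>|c|$. The leading term of (15) is diagonalizable, with positive eigenvalues $\kappa_\pm t_k$ and eigenvectors $\zeta_\pm\otimes\chi_k$. Simple eigenvalues remain real and positive, which proves the assertion for $\bar\mu<0$.

Let $\bar\mu>0$. Any multiple eigenvalue is double and has the form $\nu=\kappa_+t_k=\kappa_-t_{k'}$ with $k<k'$. In particular $N\ge3$. In the basis $\zeta_+,\zeta_-$, the map $Z$ has the matrix

$$\frac1s\begin{pmatrix}p&-c\\c&-p\end{pmatrix}.$$

By (14), the bracket in (15) therefore acts on the eigenspace of $\nu$, after projection, as

$$\begin{pmatrix}\Lambda_+&\Lambda_0\\-\Lambda_0&\Lambda_-\end{pmatrix},\qquad \Lambda_0=\frac{\nu}{2\gamma}\,\frac{\bar\mu c}{s}\,\hat J_{kk'},\tag{16}$$

$$\Lambda_+=\frac{t_k^2}2+\frac\nu{2\gamma}\Big(q+w-\frac{\bar\mu p}s\Big)\hat J_{kk},\qquad\Lambda_-=\frac{t_{k'}^2}2+\frac\nu{2\gamma}\Big(q+w+\frac{\bar\mu p}s\Big)\hat J_{k'k'} .$$

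We show that $\Lambda_--\Lambda_+>2|\Lambda_0|$. Three observations are needed.

First, $J$ has the entry $3$ at both ends and $4$ elsewhere. Hence $\hat J_{kk},\hat J_{k'k'}\in[3,4]$, $|\hat J_{kk'}|\le\frac12$, and $\hat J_{kk}=4-t_k(4-t_k)/N$. We also have $|4-t_k-t_{k'}|\le N$, which is clear for $N\ge4$ and follows from $t_1+t_2=4$ for $N=3$. Consequently

$$|\hat J_{k'k'}-\hat J_{kk}|\le\min\{1,\;t_{k'}-t_k\}.$$

Second, $\bar\mu-p=g_{12}(\rho_1+\rho_2)/2$, so $w^2=(\bar\mu-p)^2-c^2\le\bar\mu^2+s^2$. Since $s<q$, it follows that $|q+w|\le2q+\bar\mu$.

Third, $t_k+t_{k'}=\nu/\kappa_++\nu/\kappa_-=2q\nu/\gamma$.

Combining these with $s\le p$ and $|c|<p$, we obtain

$$\begin{aligned}\frac{2\gamma}\nu(\Lambda_--\Lambda_+)&=2q(t_{k'}-t_k)+(q+w)(\hat J_{k'k'}-\hat J_{kk})+\frac{\bar\mu p}s(\hat J_{kk}+\hat J_{k'k'})\\&\ge-\bar\mu+\frac{6\bar\mu p}s\;>\;\frac{\bar\mu|c|}s\;\ge\;\frac{2\gamma}\nu\cdot2|\Lambda_0| .\end{aligned}$$

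So (16) has two distinct real eigenvalues. The two eigenvalues of $M$ near $\nu$ then have different real parts for small $\epsilon>0$. They cannot be a conjugate pair, so both are real and positive. This proves (ii).

**Part (iii).** Here $p=|c|$, so $\kappa_\pm=q=\sqrt\gamma>0$. Also $p>0$, since $p=c=0$ would give $\mu_1+\mu_2=0$.

Steps 1–4 of Section 2.5 did not use the assumption $p\neq|c|$, so a stable mode must have $\tau=Z\otimes E$. If $E\ne I$, then $M_0$ has the negative eigenvalue $-qh_*$, and the mode is unstable for small $\epsilon$ by continuity.

For the mixed mode, write

$$ZK=qI+\mathcal N,\qquad\mathcal N=\begin{pmatrix}-p&-c\\c&p\end{pmatrix},\qquad\mathcal N^2=0 .$$

By (15), the two eigenvalues of $M$ near $qt_k$ are those of

$$t_kZK+\epsilon\big(\tfrac12t_k^2I+t_k\hat J_{kk}YZK\big)+O(\epsilon^2).$$

Since $\operatorname{tr}(\mathcal NYZK)=q\operatorname{tr}(\mathcal NY)=-pq\bar\mu/\gamma$, the square of their difference is

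$$4\epsilon\,t_k^2\hat J_{kk}\operatorname{tr}(\mathcal NYZK)+O(\epsilon^2)=-\frac{4pq\,t_k^2\hat J_{kk}}{\gamma}\,\bar\mu\,\epsilon+O(\epsilon^2).$$

As $\hat J_{kk}>0$, each such pair is non-real if $\bar\mu>0$, and real and positive if $\bar\mu<0$. ∎

## 3. Case examples

As in [9], we write a code as one string per component. Unless stated otherwise, $\mu_1=\mu_2=1$ and $\epsilon$ is small.

- **$g_{11}=g_{22}=1$, $g_{12}=2/3$.** The matrix $G$ is positive definite and the detunings are $1$ and $1/3$. Theorem 2 gives three real pairs for `+++,++-`, two for `+0+,++-` and one for `+0+,+-+`. It gives stability for `+-,+0` and `0+-,+-0`. These counts agree with the computations reported in [9].

- **$g_{11}=0.6$, $g_{22}=0.9$, $g_{12}=1$.** These values satisfy the existence conditions of [9]. They give $\rho=(5,20)/23$ and $(a,b,c)=(3,18,10)/23$, so $\sqrt{ab}<c<(a+b)/2$. For every $N\ge2$, the only stable full mode is the mixed mode, and its nonzero small eigenvalues satisfy
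$$\lambda^2=-\frac{4(15\pm\sqrt{41})}{23}\,\epsilon\,\sin^2\frac{k\pi}{2N}+O(\epsilon^2),\qquad k=1,\dots,N-1 .$$
For instance, `++,+-` and `+++,+-+` are stable, whereas `+-,+-` has a real pair with $\lambda^2=\frac8{23}\epsilon+O(\epsilon^2)$. Stability of the separate patterns is thus neither necessary nor sufficient for stability of the coupled mode. The last eigenvalue also follows from the two-site formula in [9], whose sign is not fixed by the existence conditions.

- **$g_{11}=g_{22}=1$, $g_{12}>1$.** Equal propagation constants give $a=b<c$, so every full mode with $N\ge2$ is unstable. For `++,+-` with $g_{12}=3/2$ we recover the leading-order quartet $\lambda^2=\pm4i\epsilon/\sqrt5$ of [9]. Unequal propagation constants open the stability window. If $\rho_2\ge\rho_1$, the mixed mode is stable exactly when
$$\sqrt{\rho_2/\rho_1}>g_{12}+\sqrt{g_{12}^2-1}.$$
For the optical value $g_{12}=2$, this reads $\rho_2/\rho_1>7+4\sqrt3$.

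- **Interlaced modes.** Let $g_{11}=g_{22}=1$ and $g_{12}>1$, with $g_{12}\neq2$. If no site carries both components, Theorem 2 applies although $G$ is indefinite. A site occupied by the other component has detuning $1-g_{12}<0$, which reverses the sign in (3). Hence `0+0,+0-` is unstable, in agreement with [8]. By contrast, `0+0,+0+` and all of its longer in-phase analogues are stable on one common interval of $\epsilon$.

- **Three components.** Take $\rho=(1,1,1)^T$, $\mu=G\rho$ and
$$G=\begin{pmatrix}5&6&\sqrt{30}\\6&5&\sqrt{30}\\\sqrt{30}&\sqrt{30}&6\end{pmatrix}.$$
Both $G\operatorname{diag}(-1,1,1)$ and $G\operatorname{diag}(1,-1,1)$ have the characteristic polynomial $(\nu-1)(\nu-2)(\nu-3)$. The roots are simple and positive, so (7) shows that `++,+-,+-` and `+-,++,+-` are both stable. Uniqueness of the stable full mode therefore fails for three components.

## 4. Conclusions & future challenges

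For two components with non-negative nonlinear coefficients and $\det G\neq0$, we have decided the spectral stability near the anti-continuum limit of every mode excited in both components on $N\ge2$ consecutive sites. The outcome is independent of $N$. It depends only on where the cross-interaction $g_{12}\sqrt{\rho_1\rho_2}$ lies relative to the geometric and arithmetic means of $g_{11}\rho_1$ and $g_{22}\rho_2$. The staggering map gives the corresponding classification for repulsive interactions. When the interaction is definite, with the same sign at every excited site, we have also obtained the exact number of unstable eigenvalues for any number of components and any admissible code.

Several questions remain open. Our stability interval for the mixed mode depends on $N$, and we do not know its size as $N\to\infty$. When $\mu_1+\mu_2<0$ in the normalization (9), the matrix (16) decides the fate of a double eigenvalue unless $|\Lambda_--\Lambda_+|=2|\Lambda_0|$, in which case a higher order is needed. For indefinite interactions we have not classified overlapping modes with gaps or unequal supports, or modes with three or more components. The degenerate case $\det G=0$, higher-dimensional lattices and nonlinear stability also lie outside the present analysis.

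## References

[1] P. G. Kevrekidis, *The Discrete Nonlinear Schrödinger Equation*, Springer, Heidelberg, 2009.

[2] F. Lederer, G. I. Stegeman, D. N. Christodoulides, G. Assanto, M. Segev, Y. Silberberg, Discrete solitons in optics, Phys. Rep. 463 (2008) 1.

[3] O. Morsch, M. Oberthaler, Dynamics of Bose–Einstein condensates in optical lattices, Rev. Mod. Phys. 78 (2006) 179.

[4] R. S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity 7 (1994) 1623.

[5] D. E. Pelinovsky, P. G. Kevrekidis, D. J. Frantzeskakis, Stability of discrete solitons in nonlinear Schrödinger lattices, Physica D 212 (2005) 1.

[6] J. Meier et al., Discrete vector solitons in Kerr nonlinear waveguide arrays, Phys. Rev. Lett. 91 (2003) 143907.

[7] S. Darmanyan, A. Kobyakov, E. Schmidt, F. Lederer, Strongly localized vectorial modes in nonlinear waveguide arrays, Phys. Rev. E 57 (1998) 3520.

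[8] J. Cuevas, Q. E. Hoq, H. Susanto, P. G. Kevrekidis, Interlaced solitons and vortices in coupled DNLS lattices, Physica D 238 (2009) 2216.

[9] K. Li, P. G. Kevrekidis, H. Susanto, V. Rothos, Intrinsic localized modes in coupled DNLS equations from the anti-continuum limit, arXiv:1202.2906 (2012).

[10] P. G. Kevrekidis, D. E. Pelinovsky, Discrete vector on-site vortices, Proc. R. Soc. A 462 (2006) 2671.

[11] Y. V. Kartashov, A. S. Zelenina, V. A. Vysloukh, L. Torner, Stabilization of vector solitons in optical lattices, arXiv:physics/0410151 (2004).

[12] H. A. Cruz, V. A. Brazhnyi, V. V. Konotop, G. L. Alfimov, M. Salerno, Mixed symmetry localized modes and breathers in binary mixtures of Bose–Einstein condensates in optical lattices, arXiv:cond-mat/0702330 (2007).

[13] J. Ruostekoski, Z. Dutton, Dynamical and energetic instabilities in multi-component Bose–Einstein condensates in optical lattices, arXiv:0707.2571 (2007).

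[14] M. Grillakis, Linearized instability for nonlinear Schrödinger and Klein–Gordon equations, Comm. Pure Appl. Math. 41 (1988) 747.

[15] C. K. R. T. Jones, Instability of standing waves for non-linear Schrödinger-type equations, Ergodic Theory Dynam. Systems 8* (1988) 119.

[16] V. Koukouloyannis, P. G. Kevrekidis, On the stability of multibreathers in Klein–Gordon chains, arXiv:0902.3990 (2009).

[17] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, Berlin, 1976.
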